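\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Fourier Transforms of Nilpotent Orbits]{A Short Computation of the Fourier Transforms of Nilpotent Orbits for $\mathrm{GL}(n,\mathbb{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Harris's formula for the Fourier transforms of the nilpotent coadjoint orbits of $\GL(n,\R)$, equipped with their canonical measures. It uses only the Jordan normal form, Fourier inversion, and the change of variables formula. The coefficient in the original statement needs a correction, and we determine exactly when the correction matters.
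\end{abstract}

\maketitle

\section{Introduction}

Let $G=\GL(n,\R)$, and let $\fg$ be its Lie algebra. Near the identity, the irreducible characters of $G$ are approximated by Fourier transforms of nilpotent coadjoint orbits \cite{BV}. Harris computed these transforms in \cite{Ha} by degenerating semisimple orbits. The purpose of this paper is to compute them directly from the definitions.

Let $\cP$ be a conjugacy class of parabolics of $G$, and let $\cL$ be the conjugacy class of their Levi factors. The image of the moment map $\mu:T^*\cP\to\fg^*$ contains exactly one relatively open orbit. The symbol $\cO_{\cL}$ stands both for this orbit and for its canonical measure. Every nilpotent orbit arises in this way. The definitions are recalled in section two.

\begin{theorem}\label{main}
The Fourier transform $\widehat{\cO_{\cL}}$ is a locally integrable function on $\fg$, analytic on the regular semisimple set. Let $H\subset G$ be a Cartan subgroup, and let $C$ be a component of the set of regular elements of $\fh=\Lie(H)$. Let $\Delta^+$ be a positive system for the roots of $(\fg_{\mathbb{C}},\fh_{\mathbb{C}})$ such that
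\begin{itemize}
\item[(i)] the real roots in $\Delta^+$ are positive on $C$, and
\item[(ii)] the set of complex roots in $\Delta^+$ is stable under conjugation.
\end{itemize}
Write $\pi$ for the product of the roots in $\Delta^+$, and $\pi_L$ for the product of those which are roots of $L$. Then
$$\widehat{\cO_{\cL}}|_C=\sum_{L\in\cL,\ L\supset H}\left|\frac{N_G(L)}{L}\right|\frac{\pi_L}{\pi}.$$
\end{theorem}

This is Theorem 1.1 of \cite{Ha} with one necessary change. The coefficient given there is $|W(G,H)_L/W(L,H)|$, where $W(G,H)=N_G(H)/H$ is the real Weyl group and the subscript denotes the stabilizer of $L$. That expression equals $|N_G(L)/L|$ if one reads it with complex Weyl groups. With real Weyl groups it can be too small, and the formula is then false; this first happens for $n=4$. In section five, we deduce the original formula in every case in which it is true.

The proof is the following chain of equalities, in which $f$ is a Schwartz function, $\fn$ is the nilradical of $\fp\in\cP$, and $m=\dim\cP$:
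\begin{equation}\label{chain}
\int_{\cO_{\cL}}\widehat f=\frac{1}{(2\pi)^m}\int_{\cP}\int_{\fn}\widehat f=\int_{\cP}\int_{\fp}f=\int_{\fg}\ \sum_{\fp\ni X}\frac{f(X)\,dX}{|\det(\ad_X|\,\fg/\fp)|}.
\end{equation}
The middle equality is Fourier inversion. The outer two both come from the linear map $(A,B)\mapsto[A,Z]+B$. The first is the computation of a Pfaffian, and the last is the computation of a determinant.

The proof in \cite{Ha} combines Rossmann's formula for regular semisimple orbits, Harish-Chandra's descent, matching conditions and limit formula, a lemma of Rao, and a limit formula of Barbasch. The earlier work closest to ours is instead that of Howe on $p$-adic $\GL(n)$ \cite{Ho}, and the middle equality in \eqref{chain} is his idea. See section four of \cite{HV} for a recent account. One could transfer Howe's argument to $\R$. It expresses an invariant measure on a Richardson orbit \cite{Ri} through the Iwasawa decomposition (compare \cite{Ra}). One would then apply the descent formula, which rests on the Weyl integration formula, and finally compare the chosen Haar measures with the canonical measure. Here the Pfaffian and the determinant replace all of these steps. No Haar measure on a group appears, so no constant remains to be found. The convergence of the orbital integral and the regularity of its transform are consequences of the computation.

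The other ideas we use are also classical, although we prove what we need. The two vector bundles in \eqref{chain} are those of the Fourier transform approach to Springer theory \cite{HK}. The sum over $\fp$ is a Lie algebra analogue of the fixed point formula for induced characters \cite{AB}. The flag of kernels of a nilpotent matrix is a standard tool (see section three of \cite{HV}), as is the transfer of canonical measures to a cotangent bundle by the moment map (see \cite{Ro}).

\section{Two Vector Bundles over a Flag Variety}

We begin with our conventions, which agree with those of \cite{Ha}. Identify $\fg^*$ with $\fg$ by the form $\tr(XY)$, so that $G$ acts on both by conjugation. The Kostant-Kirillov form on an orbit $\cO$ is $\omega_Y([A,Y],[A',Y])=\tr(Y[A,A'])$. Equivalently,
\begin{equation}\label{omega}
\omega_Y([A,Y],v)=\tr(Av)\qquad(A\in\fg,\ v\in T_Y\cO).
\end{equation}
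If $\dim\cO=2m$, the canonical measure on $\cO$ is $(2\pi)^{-m}|\omega^m/m!|$.

Give every subspace of $\fg$ the Lebesgue measure defined by the inner product $\tr(XY^t)$. For a Schwartz function $f$ on $\fg$, put
$$\widehat f(Y)=\int_{\fg}e^{i\tr(XY)}f(X)\,dX.$$
A tempered measure $\nu$ has Fourier transform $F$ if $\int\widehat f\,d\nu=\int_{\fg}fF\,dX$ for all such $f$.

The class $\cP$ is given by a sequence of positive integers $q_1,\ldots,q_r$ with sum $n$. Its elements are the stabilizers $\fp\subset\fg$ of the flags
$$0=V_0\subset V_1\subset\cdots\subset V_r=\R^n,\qquad\dim V_j/V_{j-1}=q_j,$$
and we identify $\cP$ with the compact manifold of these flags. The class $\cL$ consists of the groups $L=\prod\GL(U_j)$ with $\R^n=\bigoplus U_j$ and $\dim U_j=q_j$. It determines the $q_j$ up to order. We call the $U_j$ the \emph{blocks} of $L$; they are the minimal nonzero $L$-stable subspaces. Thus $N_G(L)/L$ is the group of permutations of the blocks which preserve dimension.

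For $\fp\in\cP$, let $\fn=\{Y|\ YV_j\subset V_{j-1}\text{ for all }j\}$. In an orthonormal basis adapted to the flag, $\fp$ consists of the block upper triangular matrices and $\fn$ of the strictly block upper triangular ones. Hence $\fn$ is the annihilator of $\fp$ under the trace form, and $\fg=\fn^t\oplus\fp$ is an orthogonal sum for the inner product. The isomorphisms $T_{\fp}\cP=\fg/\fp\cong\fn^t$ make $\cP$ a Riemannian manifold of dimension $m=\dim\fn$. Let $d\fp$ be its volume measure. Our two bundles are
$$T^*\cP=\{(\fp,Y)|\ Y\in\fn\},\qquad\widetilde{\fg}=\{(\fp,X)|\ X\in\fp\}.$$
Each carries a measure, given by integrating over the fibers and then against $d\fp$. Projection to the second entry defines the moment map $\mu:T^*\cP\to\fg$ and a map $\widetilde\mu:\widetilde{\fg}\to\fg$. Because $\cP$ is compact, both maps are proper, and $(1+\|X\|)^{-n^2-1}$ is integrable for both image measures. In particular, the formula
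$$\int\varphi\,d\nu_{\cP}=\frac{1}{(2\pi)^m}\int_{\cP}\int_{\fn}\varphi(Y)\,dY\,d\fp$$
defines a tempered measure $\nu_{\cP}$ on $\fg$ with support $\mu(T^*\cP)$.

Fix $\fp$, and let $E$ be $\fn$ or $\fp$. The map $(A,Z)\mapsto e^A\cdot(\fp,Z)$, with $A\in\fn^t$ small and $Z\in E$, is a chart on the corresponding bundle. In this chart, the density of our measure with respect to $dA\,dZ$ is the Jacobian of $A\mapsto e^A\cdot\fp$ times that of the linear map $E\to e^A\cdot E$. So \emph{the density is one at $A=0$}. The projection to $\fg$ is $(A,Z)\mapsto e^AZe^{-A}$, and its differential at $(0,Z)$ is
\begin{equation}\label{diff}
\fn^t\oplus E\longrightarrow\fg,\qquad(A,B)\longmapsto[A,Z]+B.
\end{equation}

\section{A Sum over Flags and an Argument of Howe}

In this section, we compute the Fourier transform of $\nu_{\cP}$. Let $\fg'$ be the regular semisimple set, that is, the set of matrices with $n$ distinct complex eigenvalues. For $X\in\fg'$, define
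$$F(X)=\sum_{\fp\in\cP,\ \fp\ni X}|\det(\ad_X|\,\fg/\fp)|^{-1}.$$

\begin{lemma}\label{count}
Let $X\in\fg'$, and let $H=Z_G(X)$. The sum above is finite, its determinants are nonzero, and for any positive system $\Delta^+$ we have
$$F(X)=\sum_{L\in\cL,\ L\supset H}\left|\frac{N_G(L)}{L}\right|\left|\frac{\pi_L(X)}{\pi(X)}\right|.$$
If $X\in C$ and $\Delta^+$ satisfies (i) and (ii), then each $\pi_L(X)/\pi(X)$ is positive.
\end{lemma}

\begin{proof}
The space $\R^n$ is the direct sum of an $X$-stable line for each real eigenvalue and an $X$-stable plane for each pair of non-real eigenvalues. Since the eigenvalues are distinct, every $X$-stable subspace is a sum of some of these lines and planes. Hence an $X$-stable flag can be written in exactly one way as $V_j=U_1\oplus\cdots\oplus U_j$ with all $U_j$ stable under $X$. As $H=\R[X]^{\times}$, the $U_j$ are $X$-stable if and only if $L=\prod\GL(U_j)$ contains $H$. Therefore, to choose $\fp\ni X$ is to choose $L\in\cL$ containing $H$, together with one of the $|N_G(L)/L|$ numberings of its blocks for which $\dim U_j=q_j$.

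The roots are the differences of eigenvalues. On $\fg/\fp\cong\bigoplus_{j<k}\operatorname{Hom}(U_j,U_k)$, the eigenvalues of $\ad_X$ are the numbers $\alpha(X)$, with one $\alpha$ from each pair of opposite roots not belonging to $L$. So the determinant is $\pm\pi(X)/\pi_L(X)\neq0$, and the formula follows.

An imaginary root is the difference of the two eigenvalues on one of our planes, so it is a root of $L$. The roots of $L$ are stable under conjugation. Thus, by (ii), $\pi/\pi_L$ is a product of positive real roots and of factors $\alpha\overline\alpha$. By (i), it is positive on $C$.
\end{proof}

\begin{proposition}\label{fourier}
The function $F$ is analytic on $\fg'$ and locally integrable on $\fg$, and $\widehat{\nu_{\cP}}=F$.
\end{proposition}

\begin{proof}
Take $E=\fp$ and $Z=X$ in \eqref{diff}. The resulting endomorphism of $\fn^t\oplus\fp=\fg$ is the identity on $\fp$ and induces $-\ad_X$ on $\fg/\fp$. So the Jacobian of $\widetilde\mu$ at $(\fp,X)$ is $|\det(\ad_X|\,\fg/\fp)|$. By Lemma \ref{count}, the proper analytic map $\widetilde\mu$ is a local diffeomorphism over $\fg'$. It is therefore a finite, possibly empty, covering of each component of $\fg'$, and $F$ is analytic there.

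The discriminant of the characteristic polynomial is not identically zero on any $\fp$. Hence almost every point of $\fp$, and likewise of $\fg$, lies in $\fg'$. The change of variables formula now gives
\begin{equation}\label{change}
\int_{\cP}\int_{\fp}f(X)\,dX\,d\fp=\int_{\fg}f(X)F(X)\,dX
\end{equation}
for all Borel functions $f\geq0$. Taking $f=(1+\|X\|)^{-n^2-1}$, we see that $F$ is locally integrable and that \eqref{change} also holds for Schwartz functions.

The remaining step is Howe's. Let $f$ be a Schwartz function, fix $\fp$, and define a Schwartz function on $\fn^t$ by $g(A)=\int_{\fp}f(A+X)\,dX$. Since $\fn$ annihilates $\fp$, we have
$$\widehat f(Y)=\int_{\fn^t}e^{i\tr(AY)}g(A)\,dA\qquad(Y\in\fn).$$
Here $\tr(AY)$ is the inner product of $A$ with $Y^t$, so Fourier inversion yields
$$\frac{1}{(2\pi)^m}\int_{\fn}\widehat f(Y)\,dY=g(0)=\int_{\fp}f(X)\,dX.$$
Integrate over $\cP$ and apply \eqref{change}.
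\end{proof}

\section{Canonical Measures on Nilpotent Orbits for $\GL(n,\R)$}

It remains to identify the measure $\nu_{\cP}$.

\begin{proposition}\label{canonical}
The set $\mu(T^*\cP)$ contains a unique relatively open orbit $\cO_{\cL}$. This orbit depends only on $\cL$, and its canonical measure is $\nu_{\cP}$.
\end{proposition}

\begin{proof}
By Lemma \ref{count}, $F$ depends only on $\cL$. The Fourier transform is injective, so the same is true of $\nu_{\cP}$ and of its support $\mu(T^*\cP)$. We may therefore assume that $q_1\geq\cdots\geq q_r$. By the Jordan normal form,
$$\cO=\{Y\in\fg|\ \dim\ker Y^j=q_1+\cdots+q_j\text{ for }1\leq j\leq r\}$$
is then a single nilpotent orbit, the one with $q_j$ Jordan blocks of size at least $j$. Every nilpotent orbit has this form.

If $(\fp,Y)\in T^*\cP$, then $V_j\subset\ker Y^j$, with equality for all $j$ exactly when $Y\in\cO$. This has two consequences. First, each $Y\in\cO$ has exactly one preimage under $\mu$, given by the flag $V_j=\ker Y^j$. Second, $\cO$ is the subset of $\mu(T^*\cP)$ on which all the powers $Y^j$ have maximal rank. So $\cO$ is open in $\mu(T^*\cP)$, and it meets each $\fn$ in a Zariski open set, which is nonempty because the $\fn$ are all conjugate. Hence $\cO$ is dense in $\mu(T^*\cP)$ and is the only open orbit. Moreover, $\mu^{-1}(\cO)$ is open in $T^*\cP$ with complement of measure zero. The equivariant bijection $\mu:\mu^{-1}(\cO)\to\cO$ shows that $\mu^{-1}(\cO)$ is homogeneous, so this bijection is a diffeomorphism.

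We compare the two measures at a point $(\fp,Y)\in\mu^{-1}(\cO)$. By homogeneity, the stabilizer of the flag in $G$ is transitive on the open subset $\cO\cap\fn$ of $\fn$. Thus $\fn=[\fp,Y]$, and \eqref{omega} shows that $\omega_Y$ vanishes on $\fn\times\fn$. Let $A_1,\ldots,A_m$ be an orthonormal basis of $\fn^t$. The differential \eqref{diff}, with $E=\fn$ and $Z=Y$, sends an orthonormal basis of $\fn^t\oplus\fn$ to
$$[A_1,Y],\ldots,[A_m,Y],\ A_1^t,\ldots,A_m^t.$$
By \eqref{omega}, $\omega_Y([A_j,Y],A_k^t)=\tr(A_jA_k^t)=\delta_{jk}$. So the matrix of $\omega_Y$ on these vectors is
$$\begin{pmatrix}*&I\\-I&0\end{pmatrix},$$
which has determinant one. The value of $\omega^m/m!$ on the vectors is the Pfaffian of this matrix, namely $\pm1$. Therefore $\mu$ carries our measure on $T^*\cP$ to $|\omega^m/m!|$. Dividing by $(2\pi)^m$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
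Propositions \ref{canonical} and \ref{fourier} give $\widehat{\cO_{\cL}}=\widehat{\nu_{\cP}}=F$, together with the regularity of $F$. Lemma \ref{count} evaluates $F$ on $C$.
\end{proof}

\section{A Corollary and a Correction}

Corollary 8.1 of \cite{Ha}, which describes the support, is not affected by the change of coefficient.

\begin{corollary}[Harris]
We have
$$\operatorname{supp}(\widehat{\cO_{\cL}})=\bigcup_{\fp\in\cP}\fp=\overline{\bigcup_{L\in\cL}\Lie(L)}.$$
\end{corollary}

\begin{proof}
By \eqref{change}, the support is the closed set $\widetilde\mu(\widetilde{\fg})=\bigcup\fp$. This set contains every $\Lie(L)$. Its regular semisimple elements are dense in it, and each lies in some $\Lie(L)$ by the proof of Lemma \ref{count}.
\end{proof}

Finally, we compare the two coefficients. Recall from the proof of Lemma \ref{count} that $H$ decomposes $\R^n$ into lines and planes, and that each block of a group $L\supset H$ is a sum of some of them.

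\begin{proposition}
In the setting of Theorem \ref{main}, the formula
$$\widehat{\cO_{\cL}}|_C=\sum_{L\in\cL,\ L\supset H}\left|\frac{W(G,H)_L}{W(L,H)}\right|\frac{\pi_L}{\pi}$$
holds with real Weyl groups if and only if, for every $L\in\cL$ containing $H$, blocks of $L$ of the same dimension contain the same number of planes.
\end{proposition}

\begin{proof}
The group $N_G(H)$ permutes the lines and permutes the planes, and all such permutations occur. An element of $G$ preserves every block of $L$ exactly when it lies in $L$. So $W(G,H)_L/W(L,H)$ is the group of permutations of the blocks which preserve both the dimension and the number of planes. This is a subgroup of $N_G(L)/L$, and it is the whole group exactly under the stated condition on $L$. Since every $\pi_L/\pi$ is positive on $C$, the claim follows from Theorem \ref{main}.
\end{proof}

The condition holds if the $q_j$ are distinct, if $H$ is split or fundamental, or if $n\leq3$. It fails for $n=4$, $q_1=q_2=2$, and $H\cong\mathbb{C}^{\times}\times\R^{\times}\times\R^{\times}$. In this case only one $L\in\cL$ contains $H$, and $W(G,H)=W(L,H)$, so the formula of \cite{Ha} gives $\pi_L/\pi$. But a regular $X\in\fh$ preserves two subspaces of dimension two, and the true value is $2\pi_L/\pi$.

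The factor $2$ can be checked independently of our proof. Write $x_{jk}=x_j-x_k$. On the chamber $x_1>x_2>x_3>x_4$ of the split Cartan, both versions of the theorem give
$$\pi\,\widehat{\cO_{\cL}}=2(x_{12}x_{34}+x_{13}x_{24}+x_{14}x_{23}).$$
The part of this polynomial which is odd under $x_1\leftrightarrow x_2$ is $2x_{12}x_{34}$. By Harish-Chandra's matching conditions, the odd part is unchanged when we pass to $\fh$ by the Cayley transform in the root $x_{12}$. On $\fh$ we have $\pi_L=x_{12}x_{34}$, so the coefficient must be $2$.

\end{document}
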